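\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

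\title{A Helly property for graph product von Neumann algebras\\ and the structure of their isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Chifan, Davis and Drimbe asserts that, for suitable property (T) vertex groups, every isomorphism between the von Neumann algebras of two graph products over cycles of $n\geq 4$ cliques is local up to an inner automorphism. We give a short proof for all $n\geq 5$. It rests on a Helly property: finitely many cosets of unitary groups of full subalgebras that meet pairwise have a common element. For $n=4$ the assertion is false. We construct a counterexample and prove a corrected statement.
\end{abstract}

\section{Introduction}

Green's graph products \cite{Gr90} form a class of groups containing direct products, free products, and right-angled Artin and Coxeter groups. Genevois and Martin \cite{GM19} showed that for many graphs all automorphisms of such a group come from inner automorphisms, symmetries of the graph, and isomorphisms of vertex groups.

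The operator algebraic theory was developed by Caspers and Fima \cite{CF17}. The first von Neumann algebraic analogue of the Genevois--Martin theorem is due to Chifan, Davis and Drimbe \cite{CDD25}, and concerns property (T) groups placed on a cycle of cliques. Later, Borst, Caspers and Chen \cite{BCC24} and Drimbe and Vaes \cite{DV25} recovered the graph, and the vertex factors up to stable isomorphism, for a wider class of graphs and under solidity-type assumptions on the vertex factors. Horbez and Ioana \cite[Theorem D]{HI25} treated arbitrary vertex II$_1$ factors. They obtained a single conjugating unitary for graphs of girth at least $5$ with no vertex of valence $0$ or $1$ and no separating star. Cycles of cliques contain triangles, so that theorem does not apply to them.

The purpose of this paper is to give a short proof of the main result of \cite{CDD25}, its Theorem A. \emph{That theorem is stated for cycles of $n\geq4$ cliques, and it is false when $n=4$.} We prove it exactly as stated for every $n\geq5$, and we show what replaces it for $n=4$. Definitions and statement numbers from \cite{CDD25} refer to the arXiv version.

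\subsection{Statements of the main results}

Let $\sG$ be a finite simple graph with vertex set $\sV$. The \emph{graph product} $\Gamma=\sG\{\Gamma_v\}$ is obtained from the free product of the groups $\Gamma_v$, $v\in\sV$, by making $\Gamma_v$ and $\Gamma_{v'}$ commute for adjacent $v,v'$. For $S\subset\sV$ put $\Gamma_S=\langle\Gamma_v: v\in S\rangle$. A \emph{clique} is a maximal complete set of vertices.

The graph $\sG$ belongs to the class ${\rm CC}_1$ if its cliques can be listed as $C_i$, $i\in\mathbb Z/n\mathbb Z$, with $n\geq4$, so that distinct cliques $C_i,C_j$ meet exactly when $i-j=\pm1$, and each clique has a vertex lying in no other clique. We write
\[
B_i=C_{i-1}\cap C_i,\qquad W_i=C_i\setminus(B_i\cup B_{i+1}),\qquad\text{so that}\quad C_i=B_i\sqcup W_i\sqcup B_{i+1}.
\]
These are the sets $\mathscr C_{i-1,i}$ and $\mathscr C_i^{\rm int}$ of \cite{CDD25}. Every vertex lies either in one clique or in two consecutive ones.

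Let $\Lambda=\sH\{\Lambda_w\}$ be a second graph product and $\sigma:\sG\to\sH$ a graph isomorphism. Any $*$-isomorphisms
\[
\theta_i:\L(\Gamma_{B_i})\to\L(\Lambda_{\sigma(B_i)}),\qquad \xi_i:\L(\Gamma_{W_i})\to\L(\Lambda_{\sigma(W_i)})
\]
between factors extend uniquely to a $*$-isomorphism $\phi_{\theta,\xi,\sigma}:\L(\Gamma)\to\L(\Lambda)$, called \emph{local}. This holds because $\L(\Gamma)$ is a graph product, in the sense of \cite{CF17}, of the algebras $\L(\Gamma_{B_i})$ and $\L(\Gamma_{W_i})$.

Following \cite[Definition 7.6]{CDD25}, a class of countable icc groups has \emph{s-unique prime factorization} if the following holds. Given groups $G_1,\dots,G_k,H_1,\dots,H_l$ in the class, $t>0$, and a $*$-isomorphism
\[
\alpha:\L(G_1\times\dots\times G_k)^t\to\L(H_1\times\dots\times H_l),
\]
we have $t=1$, $k=l$, and there are a unitary $u$ and a permutation $\pi$ with $\alpha(\L(G_j))=u\L(H_{\pi(j)})u^*$ for all $j$. Property (T) examples are listed in \cite[Corollary 7.7]{CDD25}. Our hypothesis is the one used there:
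\begin{itemize}
\item[(H)] All $\Gamma_v$ and $\Lambda_w$ are icc property (T) groups, and they belong to one class with s-unique prime factorization.
\end{itemize}

\begin{main}\label{A}
Let $\sG,\sH\in{\rm CC}_1$, where $\sG$ has $n\geq5$ cliques, and let $\Gamma=\sG\{\Gamma_v\}$ and $\Lambda=\sH\{\Lambda_w\}$ satisfy {\rm (H)}. Let $t>0$ and let $\Theta:\L(\Gamma)^t\to\L(\Lambda)$ be a $*$-isomorphism. Then $t=1$ and $\Theta=\ad(u)\circ\phi_{\theta,\xi,\sigma}$ for some local isomorphism $\phi_{\theta,\xi,\sigma}$ and some unitary $u\in\L(\Lambda)$.
\end{main}

With four cliques, two further unitaries appear, one for each diagonal of the square $B_1,B_2,B_3,B_4$.

\begin{main}\label{B}
Let $\sG\in{\rm CC}_1$ have $n=4$ cliques and let $\Gamma=\sG\{\Gamma_v\}$.
\begin{enumerate}[\rm(1)]
\item Let $\sH\in{\rm CC}_1$ and $\Lambda=\sH\{\Lambda_w\}$, assume {\rm (H)}, and let $\Theta:\L(\Gamma)^t\to\L(\Lambda)$ be a $*$-isomorphism. Then $t=1$, and there are a local isomorphism $\phi=\phi_{\theta,\xi,\sigma}$ and unitaries $u\in\L(\Lambda)$, $x\in\L(\Lambda_{\sigma(B_1\cup B_3)})$, $y\in\L(\Lambda_{\sigma(B_2\cup B_4)})$ such that on $\L(\Gamma_{C_1}),\dots,\L(\Gamma_{C_4})$ the map $\Theta$ agrees respectively with
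\[
\ad(u)\circ\phi,\qquad \ad(ux)\circ\phi,\qquad \ad(uxy)\circ\phi,\qquad \ad(uy)\circ\phi .
\]
\item For every choice of icc vertex groups, $\L(\Gamma)$ has an automorphism that is not of the form $\ad(u)\circ\phi_{\theta,\xi,\sigma}$.
\end{enumerate}
\end{main}

We keep the outline of \cite{CDD25}: locate the clique algebras with a theorem of Ioana, Peterson and Popa \cite{IPP08}, match the vertices using (H), and reconcile the unitaries attached to different cliques. That theorem, which is also the main input in \cite{CDD25}, is the only deformation/rigidity result we use. No lemma of \cite{CDD25} is assumed.

The main simplification is in the last step. In \cite{CDD25} it requires an analysis of cyclic relations, first in the group and then among unitaries (Proposition 4.2, Lemma 5.1 and Theorem 5.2 there). Here it follows from the Helly property of Theorem \ref{helly}, and the only combinatorial input is that two vertices lie in at most four cliques. This count also explains the threshold $n\geq5$. The first step is shorter as well. By working with irreducible subfactors up to unitary conjugacy we treat all $t$ at once, with no quasi-normalizers and no finite index argument.

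For cosets of the subgroups $\Gamma_S$ the Helly property is known from quasi-median geometry; see Genevois \cite[Proposition 2.8]{Ge17}. That statement is the model for Theorem \ref{helly}. The closest operator algebraic precursor we know is the factorization of two unitaries in \cite[Lemma 5.1]{CDD25}, which is proved by a different method. The automorphism in Theorem \ref{B}(2) imitates the classical twist of an amalgamated product of groups by an element centralizing the amalgam.

\section{Preliminaries}

\subsection{Terminology}

All subalgebras are unital, $\tau$ is the trace, and $\sU(\M)$ is the unitary group of $\M$. Icc groups are understood to be infinite. A subfactor $\P\subset\M$ is \emph{irreducible} if $\P'\cap\M=\mathbb C1$. We write $\P\leq\Q$ if $u\P u^*\subset\Q$ for some $u\in\sU(\M)$.

Let $\P\subset\M$ be II$_1$ factors and $t>0$. Cutting $\mathbb M_k(\P)\subset\mathbb M_k(\M)$ by a projection of $\mathbb M_k(\P)$ of non-normalized trace $t$ gives a subfactor $\P^t\subset\M^t$, well defined up to unitary conjugacy. The assignment $\P\mapsto\P^t$ is a bijection between conjugacy classes of II$_1$ subfactors of $\M$ and of $\M^t$, whose inverse is amplification by $1/t$. It preserves the relation $\leq$, irreducibility, and property (T); for the last point see \cite[Section 4]{Po06a}. If $G$ is an icc property (T) group, then $\L(G)$ has property (T) \cite{CJ85}.

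\subsection{Graph product groups}

Until the end of Section \ref{sec.helly}, $\sG$ is any finite simple graph and the groups $\Gamma_v$ are countable and icc. Let $\lk(v)$ be the set of neighbours of $v$, and put $\st(v)=\lk(v)\cup\{v\}$ and $\lk(S)=\bigcap_{v\in S}\lk(v)$. Note that $\lk(C)=\emptyset$ for a clique $C$.

Killing the vertex groups outside $R\subset\sV$ defines a retraction $\rho_R:\Gamma\to\Gamma_R$, and
\begin{equation}\label{retract}
\rho_R(\Gamma_S)=\Gamma_{R\cap S}=\Gamma_R\cap\Gamma_S .
\end{equation}
If no edge joins $R\setminus S$ to $S\setminus R$, the presentation gives $\Gamma_{R\cup S}=\Gamma_R*_{\Gamma_{R\cap S}}\Gamma_S$.

A \emph{syllable} is a nontrivial element of a vertex group. A \emph{shuffle} swaps two consecutive syllables belonging to adjacent vertices. A word in syllables is \emph{reduced} if no sequence of shuffles makes two syllables of the same vertex consecutive. By \cite[Theorem 3.9]{Gr90}, every element is represented by a reduced word, unique up to shuffles, and the reduced words are the shortest ones. The next lemma is a variant of facts from \cite[Section 3]{AM15}.

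\begin{lem}\label{orbit}
If the $\Gamma_S$-orbit of $g\Gamma_T\in\Gamma/\Gamma_T$ is finite, then $S\subset T$ and $g\in\Gamma_{T\cup\lk(S)}$.
\end{lem}

\begin{proof}
The hypothesis and the conclusion depend only on $\Gamma_Sg\Gamma_T$, so we take $g$ shortest in this double coset. Then no reduced word for $g$ begins with a syllable from $S$ or ends with one from $T$.

Fix $v\in S$. Since $\Gamma_v$ is infinite, $sg=gs'$ for some $s\in\Gamma_v\setminus\{1\}$ and $s'\in\Gamma_T$. Concatenating reduced words gives a reduced word on each side, so the two words differ by shuffles. In particular they have the same syllables, whence $s'=s$ and $v\in T$. In $sg$, and hence in every shuffle of it, the first $v$-syllable is preceded only by syllables from $\lk(v)$. In the word $gs$ this syllable cannot belong to $g$, since it could then be shuffled to the front of $g$. So it is the final $s$, and $g\in\Gamma_{\lk(v)}$. As $v\in S$ was arbitrary, $g\in\Gamma_{\lk(S)}$.
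\end{proof}

\subsection{Conjugating full subalgebras}

Let $\M=\L(\Gamma)$, with canonical unitaries $\lambda_g$. Write $\M_S=\L(\Gamma_S)$ and $\sU_S=\sU(\M_S)$, and let $E_S:\M\to\M_S$ be the trace preserving conditional expectation. The algebra $\M_S$ consists of the elements whose Fourier series is supported on $\Gamma_S$, so $\M_R\cap\M_S=\M_{R\cap S}$. We need only the following special case of \cite[Theorem 2.7]{CDD25}, which has a direct proof.

\begin{lem}\label{conj}
If $w\in\sU(\M)$ and $w^*\M_Sw\subset\M_T$, then $S\subset T$ and $w\in\M_{T\cup\lk(S)}$.
\end{lem}

\begin{proof}
The function $f(g\Gamma_T)=\|E_T(\lambda_g^*w)\|_2^2$ on $\Gamma/\Gamma_T$ has sum $1$. It is $\Gamma_S$-invariant, because for $s\in\Gamma_S$ we have $\lambda_{sg}^*w=(\lambda_g^*w)(w^*\lambda_s^*w)$ and $w^*\lambda_s^*w\in\sU_T$. So $f$ is supported on finite orbits, and Lemma \ref{orbit} applies to every $g$ in the Fourier support of $w$.
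\end{proof}

\begin{cor}\label{factor}
Every $\M_S$ is a factor. If $C$ is a clique, then $\M_C\subset\M$ is irreducible.
\end{cor}

\begin{proof}
By Lemma \ref{conj}, a central unitary of $\M_S$ lies in $\M_Z$, where $Z=S\cap\bigcap_{v\in S}\st(v)$. The set $Z$ is complete, so $\Gamma_Z$ is a product of icc groups and the unitary is a scalar. Likewise, a unitary commuting with $\M_C$ lies in $\M_{C\cup\lk(C)}=\M_C$, and so is a scalar.
\end{proof}

\subsection{The theorem of Ioana, Peterson and Popa}

For subalgebras $\Q,\B$ of a tracial von Neumann algebra $\N$, Popa's relation $\Q\prec_\N\B$ \cite{Po06b} means the following. There are projections $p\in\Q$ and $q\in\B$, a unital normal $*$-homomorphism $\psi:p\Q p\to q\B q$, and a nonzero partial isometry $a\in q\N p$ with $\psi(x)a=ax$ for all $x\in p\Q p$.

\begin{thm}[{\cite[Theorem 0.1]{IPP08}}]\label{ipp}
Let $G=G_1*_HG_2$ with $G_1,G_2$ countable and icc. Let $\Q\subset\L(G)$ be an irreducible {\rm II}$_1$ subfactor with property {\rm(T)} such that $\Q\nprec_{\L(G)}\L(H)$. Then $\Q\leq\L(G_1)$ or $\Q\leq\L(G_2)$.
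\end{thm}

This is the irreducible case of the cited theorem. Its homogeneity assumption on $\L(H)\subset\L(G_i)$ is satisfied by a set of coset representatives.

\section{A Helly property for unitary cosets}\label{sec.helly}

A \emph{standard coset} is a set $u\sU_S$ with $u\in\sU(\M)$ and $S\subset\sV$. If two standard cosets $u\sU_R$ and $u'\sU_S$ have a common element $a$, their intersection is the standard coset $a\sU_{R\cap S}$.

\begin{thm}\label{helly}
Finitely many standard cosets that meet pairwise have a common element.
\end{thm}

For group elements, the case of three cosets is proved by applying $\rho_R$ to a relation $z=xy$. The map $\rho_R$ need not extend to $\M$, but Fourier coefficients along its kernel serve the same purpose.

\begin{lem}\label{three}
Let $x\in\sU_R$, $y\in\sU_S$ and $z\in\sU_T$ satisfy $z=xy$. Then there is $w\in\sU_{R\cap T}$ such that $x^*w\in\sU_{R\cap S}$.
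\end{lem}

\begin{proof}
Let $K=\ker\rho_R$, a set of representatives for the right cosets of $\Gamma_R$. Every $a\in\M$ has an expansion $a=\sum_{k\in K}a_k\lambda_k$, where $a_k=E_R(a\lambda_k^*)$ and $\sum_ka_ka_k^*=E_R(aa^*)$. The Fourier support of $a_k$ is contained in the image under $\rho_R$ of that of $a$. So \eqref{retract} and the relation $z=xy$ give
\[
y_k\in\M_{R\cap S},\qquad z_k\in\M_{R\cap T},\qquad z_k=xy_k\qquad(k\in K).
\]
The rows $Y=(y_k)_k$ and $Z=(z_k)_k$ satisfy $YY^*=ZZ^*=1$ and $Z=xY$. Hence $p=Z^*Z=Y^*Y$ is a projection, and its entries lie in $\D=\M_{R\cap S\cap T}$.

In the semifinite factor $\D\,\bar\otimes\,\mathbb B(\ell^2K)$ the projection $p$ has trace $\sum_k\|z_k\|_2^2=1$, so it is equivalent to $1\otimes e$ with $e$ of rank one. In other words, there is a column $c$ with entries in $\D$ such that $c^*c=1$ and $cc^*=p$. Put $w=Zc\in\M_{R\cap T}$. Then $w^*w=c^*pc=1$, so $w$ is unitary, and $x^*w=Yc\in\M_{R\cap S}$.
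\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
First let $A_1,A_2,A_3$ be cosets of $\sU_R,\sU_S,\sU_T$, respectively, that meet pairwise. Pick $a\in A_1\cap A_3$, $b\in A_1\cap A_2$ and $c\in A_2\cap A_3$. Apply Lemma \ref{three} to $x=a^*b$, $y=b^*c$ and $z=a^*c$. The unitary $aw=b(x^*w)$ lies in all three cosets.

Now let $A_1,\dots,A_m$ meet pairwise, with $m>3$. The sets $A_j\cap A_m$, $j<m$, are standard cosets, and they meet pairwise by the case just proved. We conclude by induction on $m$.
\end{proof}

\section{Rigid subfactors and clique algebras}

In this section $\sG$ and $\sH$ are arbitrary finite simple graphs. We put $\M=\L(\Gamma)$, $\N=\L(\Lambda)$ and $\N_S=\L(\Lambda_S)$, and we assume that all vertex groups are icc. The two results below correspond to Theorem 6.1, Theorem 7.5 and Proposition 7.8 of \cite{CDD25}.

\begin{lem}\label{rigid}
If $\Q\subset\N$ is an irreducible {\rm II}$_1$ subfactor with property {\rm(T)}, then $\Q\leq\N_D$ for some clique $D$ of $\sH$.
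\end{lem}

\begin{proof}
Choose $S$ minimal with $\Q\leq\N_S$, and conjugate so that $\Q\subset\N_S$. It suffices to show that $S$ is complete. If it is not, pick $v\in S$ with $S\not\subset\st(v)$ and put $L=S\cap\lk(v)$. Then
\[
\Lambda_S=\Lambda_{S\setminus\{v\}}*_{\Lambda_L}\Lambda_{L\cup\{v\}},
\]
where $S\setminus\{v\}$ and $L\cup\{v\}$ are nonempty proper subsets of $S$. Both groups are icc by Corollary \ref{factor}. By minimality of $S$, Theorem \ref{ipp} forces $\Q\prec_{\N_S}\N_L$. Let $p,q,\psi,a$ witness this, and put $\R=\psi(p\Q p)'\cap q\N_Sq$.

We have $aa^*\in\R$ and $a^*\R a\subset(p\Q p)'\cap p\N p=\mathbb Cp$. So $aa^*$ is a minimal projection of $\R$, and $\R$ has a matrix algebra as a direct summand. This is impossible, since $\R$ contains the II$_1$ factor $\N_vq$ unitally.
\end{proof}

\begin{prop}\label{match}
Assume {\rm(H)} and let $\Theta:\M^t\to\N$ be a $*$-isomorphism. Then $t=1$, and there are a graph isomorphism $\sigma:\sG\to\sH$ and unitaries $u_C\in\N$, indexed by the cliques of $\sG$, such that
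\[
\Theta(\M_v)=u_C\,\N_{\sigma(v)}\,u_C^*\qquad\text{whenever }v\in C.
\]
\end{prop}

\begin{proof}
The maps $\P\mapsto\Theta(\P^t)$ and $\Q\mapsto\Theta^{-1}(\Q)^{1/t}$ are mutually inverse on conjugacy classes of II$_1$ subfactors, and they preserve $\leq$. All clique algebras are irreducible and have property (T). So, given a clique $C$ of $\sG$, Lemma \ref{rigid} yields a clique $D$ of $\sH$ with $\Theta(\M_C^t)\leq\N_D$, and then a clique $C'$ of $\sG$ with $\Theta^{-1}(\N_D)^{1/t}\leq\M_{C'}$. Thus some conjugate $\R$ of $\Theta^{-1}(\N_D)^{1/t}$ satisfies
\[
\M_C\subset\R\subset w\M_{C'}w^*\qquad\text{for some }w\in\sU(\M).
\]
Lemma \ref{conj} gives $C\subset C'$, hence $C=C'$, and then $w\in\M_C$. Therefore $\R=\M_C$, that is, $\Theta(\M_C^t)$ is conjugate to $\N_D$. Distinct cliques have non-conjugate algebras by Lemma \ref{conj}, and the roles of $\M$ and $\N$ are symmetric. So $C\mapsto D$ is a bijection between the two sets of cliques.

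Apply s-unique prime factorization to the resulting isomorphism $\M_C^t\to\N_D$. We get $t=1$, a bijection $\sigma_C:C\to D$, and a unitary $u_C\in\N$ with $\Theta(\M_v)=u_C\N_{\sigma_C(v)}u_C^*$ for all $v\in C$.

By Lemma \ref{conj}, two vertex algebras of $\M$, or of $\N$, are conjugate only if the vertices coincide. Hence for cliques $C,C'$ and vertices $v\in C$, $v'\in C'$ we have $\sigma_C(v)=\sigma_{C'}(v')$ if and only if $v=v'$. The maps $\sigma_C$ therefore combine into a bijection $\sigma$ of the vertex sets, which induces a bijection of the cliques. Two distinct vertices are adjacent exactly when they lie in a common clique, so $\sigma$ is a graph isomorphism.
\end{proof}

\section{Isomorphisms over cycles of cliques}

Let $\sG,\sH\in{\rm CC}_1$, assume (H), and let $\Theta:\M^t\to\N$ be a $*$-isomorphism. By Proposition \ref{match} we have $t=1$. We identify $\sH$ with $\sG$ through $\sigma$, put $u_i=u_{C_i}$, and from now on write $\sU_S=\sU(\N_S)$. If $v\in B_i$, then $u_{i-1}^*u_i$ normalizes $\N_v$, and $\st(v)=C_{i-1}\cup C_i$. So Lemma \ref{conj} gives
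\begin{equation}\label{step}
u_{i-1}^*u_i\in\sU_{C_{i-1}\cup C_i}\qquad\text{for all }i.
\end{equation}

\subsection{At least five cliques}

\begin{proof}[Proof of Theorem \ref{A}]
Fix a vertex $v$. The indices $i$ with $v\notin C_i$ form an arc of $\mathbb Z/n\mathbb Z$. By \eqref{step}, the standard coset
\[
A_v=u_i\,\sU_{\sV\setminus\{v\}}
\]
is the same for all $i$ in this arc. Two vertices $v,v'$ lie in at most four cliques altogether. Since $n\geq5$, some $C_i$ contains neither of them, and then $u_i\in A_v\cap A_{v'}$. By Theorem \ref{helly} there is a unitary $u\in\bigcap_{v\in\sV}A_v$. For every $i$,
\[
u_i^*u\in\bigcap_{v\notin C_i}\sU_{\sV\setminus\{v\}}=\sU_{C_i}.
\]
Hence $\phi=\ad(u^*)\circ\Theta$ maps each $\M_{C_i}$ onto $\N_{C_i}$. Taking intersections, it maps $\M_{B_i}=\M_{C_{i-1}}\cap\M_{C_i}$ onto $\N_{B_i}$. Taking relative commutants, it maps $\M_{W_i}=\M_{B_i\cup B_{i+1}}'\cap\M_{C_i}$ onto $\N_{W_i}$. Calling these restrictions $\theta_i$ and $\xi_i$, we have $\phi=\phi_{\theta,\xi,\sigma}$.
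\end{proof}

This completes the proof of \cite[Theorem A]{CDD25} for $n\geq5$. The rest of the paper concerns $n=4$.

\subsection{Four cliques}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Put $x_i=u_{i-1}^*u_i$ and $L_i=B_{i-1}\cup W_{i-1}\cup W_i\cup B_{i+1}$. We will multiply $u_i$ on the right by elements of $\sU_{B_i}$ and $\sU_{W_i}$. This does not affect the equalities $\Theta(\M_S)=u_i\N_Su_i^*$ for $S=B_i,W_i,B_{i+1}$.

By \eqref{step}, $x_i$ lies in $\N_{B_i}\bar\otimes\N_{L_i}$, and it normalizes $\N_{B_i}$. Such a unitary is an elementary tensor, by the following standard argument (compare \cite[Proposition 2.10]{CDD25}). A nonzero slice $a=({\rm id}\otimes\omega)(x_i)$ satisfies $(x_ibx_i^*)a=ab$ for all $b\in\N_{B_i}$. So $a$ is a multiple of a unitary $a_i\in\sU_{B_i}$, and $a_i^*x_i$ commutes with $\N_{B_i}$, that is, $a_i^*x_i\in\sU_{L_i}$. Replace every $u_i$ by $u_ia_i^*$. Since $B_{i-1}\subset L_i$, we now have
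\begin{equation}\label{link}
x_i\in\sU_{L_i}\qquad\text{for all }i.
\end{equation}

The coset $A_i=u_{i-1}\sU_{\sV\setminus W_i}$ contains $u_j$ for every $j\neq i$. So the three cosets $u_i\sU_{L_i}$, $u_i\sU_{L_{i+1}}$ and $A_i$ meet pairwise, at $u_i$, $u_{i-1}$ and $u_{i+1}$. As $L_i\cap L_{i+1}=W_i$, Theorem \ref{helly} provides $u_i'\in u_i\sU_{W_i}\cap A_i$. Replace every $u_i$ by $u_i'$. Then \eqref{link} still holds, and now all four $u_j$ lie in every $A_i$. Hence $x_i\in\sU_{B_{i-1}\cup B_{i+1}}$ for all $i$.

Thus $x_2,x_4\in\N_{B_1\cup B_3}$ and $x_1,x_3\in\N_{B_2\cup B_4}$. These two algebras commute and meet in $\mathbb C1$, so $x_1x_2x_3x_4=1$ implies that $x_2x_4$ is a scalar. With $u=u_1$, $x=x_2$ and $y=x_3$ we get $u_2=ux$, $u_3=uxy$ and $u_4\in\mathbb T\,uy$.

Finally, let $\theta_i$ and $\xi_i$ be the restrictions of $\ad(u_i^*)\circ\Theta$ to $\M_{B_i}$ and $\M_{W_i}$. Since $x_{i+1}$ commutes with $\N_{B_{i+1}}$, the restriction of $\ad(u_i^*)\circ\Theta$ to $\M_{B_{i+1}}$ is $\theta_{i+1}$. So $\Theta=\ad(u_i)\circ\phi_{\theta,\xi,\sigma}$ on $\M_{C_i}$.
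\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Here the vertex groups are only assumed to be icc. Put
\[
\P=\M_{C_4\cup C_1},\qquad \Q=\M_{C_2\cup C_3},\qquad \B=\M_{B_2\cup B_4},
\]
so that $\M=\P*_\B\Q$. The subfactors $\M_{B_1}\subset\P$ and $\M_{B_3}\subset\Q$ are freely independent, and both commute with $\B$. Choose self-adjoint unitaries $r\in\M_{B_1}$ and $s\in\M_{B_3}$ of trace zero. Let $\A\subset\Q$ be generated by $\B$ and $s$, and let $\tilde\P$ be generated by $\P$ and $\A$.

Enlarging the amalgam gives $\M=\tilde\P*_\A\Q$; we recall why. The space $\tilde\P\ominus\A$ is densely spanned by the elements $axa'$, where $a,a'\in\A$ and $x$ is an alternating word in $\P\ominus\B$ and $\A\ominus\B$ that begins and ends in $\P\ominus\B$. Also, $\Q\ominus\A$ is an $\A$-bimodule contained in $\Q\ominus\B$. So an alternating product of such elements $axa'$ with elements of $\Q\ominus\A$ either lies in $\Q\ominus\A$ or has the form $qx'q'$, where $q,q'\in\Q$ and $x'$ is a reduced word of $\P*_\B\Q$ that begins and ends in $\P\ominus\B$. In both cases its expectation onto $\A$ vanishes.

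The self-adjoint element $h=r+srs\in\tilde\P$ commutes with $s$ and with $\B$. So $w=e^{ih/4}$ commutes with $\A$, and we obtain an automorphism
\[
\Theta=\ad(w)*_\A{\rm id}_\Q
\]
of $\M$. It equals $\ad(w)$ on $\M_{C_4}$ and $\M_{C_1}$, and it is the identity on $\M_{C_2}$ and $\M_{C_3}$.

Suppose that $\Theta=\ad(u)\circ\phi_{\theta,\xi,\sigma}$, so that $\Theta(\M_{C_i})=u\M_{\sigma(C_i)}u^*$ for all $i$. Lemma \ref{conj} gives $\sigma(C_i)=C_i$ and
\[
u\in\M_{C_2}\cap\M_{C_3}=\M_{B_3},\qquad w^*u\in\M_{C_4}\cap\M_{C_1}=\M_{B_1}.
\]
Thus $w=u(w^*u)^*\in\M_{B_3}\M_{B_1}$. The element $srs$ is a reduced word of length three in $\M_{B_1}*\M_{B_3}$, so it is orthogonal to $\M_{B_3}\M_{B_1}$. Hence $\tau(w\,srs)=0$. On the other hand, $\tau\big((1+\tfrac i4h)\,srs\big)=\tfrac i4$ and $\|w-1-\tfrac i4h\|\leq\tfrac12\|h/4\|^2\leq\tfrac18$. So $|\tau(w\,srs)|\geq\tfrac18$, a contradiction.
\end{proof}

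\begin{rem}
The steps of \cite{CDD25} that fail for $n=4$ are Proposition 4.2(3) and its unitary version, Theorem 5.2. Take $g\in\Gamma_{B_1}*\Gamma_{B_3}$ of syllable length three. In the notation used there, the elements $x_{1,2}=g$, $x_{3,4}=g^{-1}$ and $x_{2,3}=x_{4,1}=1$ satisfy $x_{i,i+1}\in\Gamma_{C_i\cup C_{i+1}}$ and have product $1$. The asserted factorization would give $g\in\Gamma_{C_1}\Gamma_{C_2}$. Applying $\rho_{B_1\cup B_3}$ would then give $g\in\Gamma_{B_1}\Gamma_{B_3}$, which is false.
\end{rem}

\begin{thebibliography}{CDD25}\footnotesize

\bibitem[AM15]{AM15} Y. Antol\'in, A. Minasyan, \textit{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015), 55--83.

\bibitem[BCC24]{BCC24} M. Borst, M. Caspers, E. Chen, \textit{Rigid graph products}, arXiv:2408.06171.

\bibitem[CF17]{CF17} M. Caspers, P. Fima, \textit{Graph products of operator algebras}, J. Noncommut. Geom. \textbf{11} (2017), 367--411.

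\bibitem[CDD25]{CDD25} I. Chifan, M. Davis, D. Drimbe, \textit{Rigidity for von Neumann algebras of graph product groups, I: Structure of automorphisms}, Anal. PDE \textbf{18} (2025), 1119--1146; arXiv:2209.12996.

\bibitem[CJ85]{CJ85} A. Connes, V. Jones, \textit{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem[DV25]{DV25} D. Drimbe, S. Vaes, \textit{W$^*$-correlations of II$_1$ factors and rigidity of tensor products and graph products}, arXiv:2507.04691.

\bibitem[Ge17]{Ge17} A. Genevois, \textit{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, arXiv:1712.01618.

\bibitem[GM19]{GM19} A. Genevois, A. Martin, \textit{Automorphisms of graph products of groups from a geometric perspective}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1745--1779.

\bibitem[Gr90]{Gr90} E. Green, \textit{Graph products of groups}, PhD thesis, University of Leeds, 1990.

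\bibitem[HI25]{HI25} C. Horbez, A. Ioana, \textit{Rigidity for graph product von Neumann algebras}, arXiv:2508.03662.

\bibitem[IPP08]{IPP08} A. Ioana, J. Peterson, S. Popa, \textit{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. \textbf{200} (2008), 85--153; arXiv:math/0505589.

\bibitem[Po06a]{Po06a} S. Popa, \textit{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. (2) \textbf{163} (2006), 809--899.

\bibitem[Po06b]{Po06b} S. Popa, \textit{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\end{thebibliography}
\end{document}
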